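\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbP{\mathbb{P}}
\def\bbT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\fB{\mathfrak{B}}
\def\la{\mathrm{la}}
\def\LT{\mathrm{LT}}
\def\Dr{\mathrm{Dr}}
\def\dR{\mathrm{dR}}
\def\GM{\mathrm{GM}}
\def\HT{\mathrm{HT}}
\def\har{\mathrm{har}}
\def\hox{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
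\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Nrd}{Nrd}

\title{A short proof of the Breuil--Strauch theorem\\ for quaternionic Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be an indefinite quaternion algebra over $\Q$, ramified at $p$. Li, Su and Wu determined which de Rham Galois representations of Hodge--Tate weights $0,1$ occur in the completed cohomology of the Shimura curves of $D$, and computed the resulting locally analytic $D_p^\times$-representations from the Lubin--Tate tower. We give a short proof of their theorem. The Casimir operator on Galois-invariant sections of $\bbB_{\dR}^+/\Fil^2$ shows that a de Rham eigenclass is represented by harmonic functions. The rest is coherent cohomology on the projective line.
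\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a sufficiently large finite extension $E$ of $\Q_p$ inside $C=\mathbb{C}_p$. The Breuil--Strauch conjecture, a theorem of Dospinescu--Le Bras \cite{DLB}, computes the locally analytic $p$-adic Langlands correspondence for $G=\GL_2(\Q_p)$ from the Drinfeld tower, in the supercuspidal de Rham case. Li, Su and Wu \cite{LSW} proved its counterpart for the units of the quaternion division algebra, where the Lubin--Tate tower takes over. The purpose of this paper is to give a simpler proof of their result.

Let $D$ be an indefinite quaternion algebra over $\Q$ ramified at $p$, and put $\check G=D_p^\times$. Let $\bar D$ be the definite algebra that is split at $p$ and agrees with $D$ at the other primes. As in \cite{LSW}, the tame level $K^p$ is fixed and sufficiently small. Write $\tilde H^i=\tilde H^i(K^p,E)$ for the completed cohomology of the Shimura curves $S_{K^pK_p}$ of $D$. For a continuous $\rho:\Gal_\Q\to\GL_2(E)$, put
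\[
\check\Pi(\rho)=\Hom_{\Gal_\Q}(\rho,\tilde H^1),\qquad \rho_p=\rho|_{\Gal_{\Q_p}}.
\]

Suppose that $\rho_p$ is de Rham of Hodge--Tate weights $0,1$. Its Weil--Deligne representation determines a smooth representation $\pi_p$ of $G$, with Jacquet--Langlands transfer $\tau_p$ (zero for a principal series). For $\cL=\cO$ or $\Omega^1$, let $H^1_c(\cL)=\varinjlim_nH^1_c(\cM_{\LT,n},\cL)$ be the compactly supported coherent cohomology of the Lubin--Tate tower, and set
\[
\tilde\tau=H^1_c(\cO)\otimes_{\cH(G)}\pi_p,\qquad
\tau_c=H^1_c(\Omega^1)\otimes_{\cH(G)}\pi_p .
\]
We form these over $E$. When $\rho$ comes from an automorphic form on $\bar D^\times$, Proposition \ref{prop:tau} gives an exact sequence
\begin{equation}\label{eq:tau}
0\to\tau_p\otimes D_{\dR}(\rho_p)\to\tilde\tau\to\tau_c\to0,
\end{equation}
and one defines $\tau(\rho_p)=\tilde\tau/(\tau_p\otimes\Fil^1D_{\dR}(\rho_p))$. The first map of \eqref{eq:tau} is the one used in \cite[Remark 3.4, Corollary 3.16]{LSW}: it comes from the de Rham comparison theorem for the Shimura curves. The same construction over $C$ gives the representation of \cite{LSW}, which we denote by $\tau(\rho_p)_C$.

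\begin{theorem}[{\cite[Theorem 1.1]{LSW}}]\label{thm:main}
Let $\rho:\Gal_\Q\to\GL_2(E)$ be continuous and absolutely irreducible, with $\rho_p$ de Rham of Hodge--Tate weights $0,1$.
\begin{enumerate}
\item[(1)] If $\check\Pi(\rho)\ne0$, then for some $m\ge1$ there are topological $\check G$-isomorphisms
\[
\check\Pi(\rho)^{\la}\cong\tau(\rho_p)^{\oplus m},\qquad
\check\Pi(\rho)^{\la}\hox_EC\cong\tau(\rho_p)_C^{\oplus m},
\]
the second being the base change of the first. The representation $\tau(\rho_p)$ is admissible locally analytic and has infinite dimension.
\item[(2)] We have $\check\Pi(\rho)\neq0$ if and only if $\rho$ is attached to a classical automorphic form on $\bar D^\times$ of tame level $K^p$.
\end{enumerate}
\end{theorem}

The proof in \cite{LSW} has three main components. The first is Pan's Sen theory for $B_{\dR}^+$-modules and his identification of the Fontaine operator with a differential operator $d\bar d$ \cite[\S6]{Pan2}. The second is a derived product formula, proved by developing proper pushforwards of solid sheaves and descending along cocompact subgroups of $G$. The third is the non-vanishing of $\tau_c$, which uses formulas of Gross--Hopkins and a vanishing theorem for $\mathrm{Tor}$ groups. Jiang \cite{Jiang} has since given another proof of Pan's identity. He constructs a local model for $\bbB_{\dR}^{+,\la}$ using analytic stacks, and reduces the identity to that of Capelli.

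We replace the three components as follows.
\begin{itemize}
\item We take Galois invariants at the outset and never construct a Fontaine operator. The de Rham hypothesis says that an eigenclass with coefficients in $\cO$ lifts to an eigenclass with coefficients in $\bbB_{\dR}^+/\Fil^2$. The Casimir operator of $\check G$ kills this lift, and a direct calculation identifies the Casimir operator with $d\bar d$ (Propositions \ref{prop:casimir} and \ref{prop:harmonic}). The $E$-structure needs no separate argument.
\item A smooth representation $\sigma$ of $G$ defines a sheaf $\cV_\sigma$ on $\bbP^1$. The functor $\sigma\mapsto H^1(\bbP^1,\cV_\sigma)$ is right exact, and is therefore a tensor product (Proposition \ref{prop:product}). Hecke equivariance is just functoriality in $\sigma$.
\item The inclusion $\Omega^1_{\bbP^1}\cong\cO(-2)\subset\cO$ gives both the left exactness of \eqref{eq:tau} and the infinite dimension of $\tau_c$ (Proposition \ref{prop:tau}).
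\end{itemize}

\begin{remark}
\begin{enumerate}
\item[(i)] The strategy of showing that de Rham classes are killed by $d\bar d$ is due to Pan, who points out in \cite{Pan3} that it gives classicality for these Shimura curves too. Proposition \ref{prop:functions} is a version over $E$ of results in \cite[\S5]{Pan2}, and we prove it with the Taylor expansions of Berger--Colmez \cite{BC}. The use of the period matrix to compute $d\bar d$ appears in \cite{Jiang}, where the underlying idea is credited to Le Bras; our identity \eqref{eq:casimir} plays the role of Capelli's identity there. Comparing the de Rham complexes of the two towers through locally analytic functions is as in \cite{Pan2,DRC,Su}.
\item[(ii)] We use no result of \cite{LSW}, \cite{Pan2} or \cite{Jiang}. Besides classical facts on automorphic forms, our inputs are the geometry of the two towers and the $p$-adic uniformization (\S\ref{sec:towers}), Sen theory for the structure sheaf (Theorem \ref{thm:sen}), and the basic properties of completed cohomology (\S\ref{sec:hecke}). These are inputs of \cite{LSW} as well.
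\end{enumerate}
\end{remark}

\subsection*{Overview}
In \S\ref{sec:local} we recall the geometry, compute the Casimir operator and prove the product formula. In \S\ref{sec:global} we pass to Hecke eigenspaces and deduce Theorem \ref{thm:main}.

\subsection*{Notation and conventions}
Spaces, Lie algebras and tensor products are over $E$ unless a subscript says otherwise. The cyclotomic character $\chi$ has Hodge--Tate weight $-1$. Put $E_\infty=E(\mu_{p^\infty})$ and $\Gamma=\Gal(E_\infty/E)$, and let $\Theta\in\Lie\Gamma$ be the generator given by $\chi$. Put $K_0=\GL_2(\Z_p)$, with congruence subgroups $K_n$. The letter $\check K$ denotes a small open compact subgroup of $\check G$. For smooth representations, $\otimes_{\cH(G)}$ is the space of $G$-coinvariants of the tensor product, with the quotient topology. An LB-space is a Hausdorff countable inductive limit of Banach spaces, and $\hox_EC$ is applied to each Banach step. The open mapping and closed graph theorems hold for LB-spaces.

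\section{Locally analytic functions at infinite level}\label{sec:local}

\subsection{The two towers and the Shimura curve}\label{sec:towers}

This subsection collects known facts.

\subsubsection{The period matrix}
Let $\cM$ be the common infinite level of the Lubin--Tate tower $(\cM_{\LT,n})$ and the Drinfeld tower $(\cM_{\Dr,n})$ \cite[Theorem 7.2.3]{SW}. We view it over $E\supset\Q_{p^2}$, using the formal group of height $2$ over $\mathbb F_{p^2}$ with Frobenius $p$. It carries an action of $G\times\check G$, in which the two centres act through the same automorphisms. Let $\cO$ be its completed structure sheaf, and put
\[
\bbB=\bbB^+_{\dR}/\Fil^2,\qquad \cI=\ker(\theta:\bbB\to\cO).
\]
Let $\cO^{\LT},\Omega^{\LT}$ and $\cO^{\Dr},\Omega^{\Dr}$ be the sheaves of functions and $1$-forms that locally come from a finite level of the respective tower. Then $\cO^{\LT}$ is the sheaf of $G$-smooth sections of $\cO$, and $\cO^{\Dr}$ is the sheaf of $\check G$-smooth sections.

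The periods of the universal formal group form a matrix
\[
P=\begin{pmatrix}x_1&y_1\\x_2&y_2\end{pmatrix}\in M_2(\bbB(\cM))
\]
with the following properties \cite[\S\S6.3, 6.4, 7.1, 7.2]{SW}.
\begin{itemize}
\item The group $\check G$ acts on both columns, and $G$ on both rows, through the standard representation (or its dual, depending on normalizations).
\item After scaling a row by a constant, $\delta=\det P$ is a basis of the local system $\Q_p(1)=\Q_pt$. In particular $\cI=\delta\cO$.
\item The matrix $\theta(P)$ has rank one everywhere. The ratio $z=\theta(x_2)/\theta(x_1)$ is the Gross--Hopkins map $\pi_{\GM}:\cM\to\bbP^1$, which is a $G$-torsor. The ratio $w=\theta(y_i)/\theta(x_i)$ is the period map of the Drinfeld tower, with values in $\bbP^1\setminus\bbP^1(\Q_p)$.
\end{itemize}
The maps $z:\cM_{\LT,n}\to\bbP^1$ and $w:\cM_{\Dr,n}\to\bbA^1$ are \'etale. Since $w\ne\infty$, the $\theta(x_i)$ have no common zero.

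\subsubsection{The $p$-adic uniformization}
Put $Z=\bar D^\times\backslash(\bar D\otimes\bbA_f)^\times/K^p$, and let $\cA$ be the space of locally constant functions $Z\to E$. Since $K^p$ is small, the stabilizers in $G$ of points of $Z$ are discrete and torsion-free. Thus $K_0$ acts freely on $Z$, with a finite number $r$ of orbits. The theorem of \v Cerednik--Drinfeld (\cite[Chapter 6]{RZ}, \cite[\S6]{Sch18}) gives
\begin{equation}\label{eq:unif}
\cS:=\varprojlim_{K_p}S_{K^pK_p,E}^{\mathrm{ad}}\cong(\cM\times Z)/G,
\end{equation}
compatibly with $\check G$ and the Hecke operators away from $p$. Under it, $\pi_{\GM}$ induces the Hodge--Tate map $\pi_{\HT}:\cS\to\bbP^1$. We normalize the actions on $\cM$ so that \eqref{eq:unif} holds; these are the actions used to define $\tilde\tau$ in \cite{LSW}. The theorem is usually stated over $\breve\Q_p$, compatibly with Weil descent data. The square of the datum on $\cM$ differs from that of our model by a power of the central element $p$, and some power of $p$ acts trivially on $Z$. So \eqref{eq:unif} holds over $E$ once $E$ is large.

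Suppose that $\cM_{\LT,0}\to\bbP^1$ has a section $s$ over a rational subset $U$. Let $U_\infty\subset\cM$ be the preimage of $s(U)$. It is stable under $K_0\times\check K$, and
\[
\pi_{\GM}^{-1}(U)=\bigsqcup_{g\in G/K_0}gU_\infty,\qquad
\pi_{\HT}^{-1}(U)=(U_\infty\times Z)/K_0\cong U_\infty^{\sqcup r}.
\]

\begin{lemma}\label{lem:basis}
For $E$ large, $\bbP^1$ has a basis $\fB$ of such $U$, stable under intersections, with the following properties.
\begin{enumerate}
\item[(1)] One of $\theta(x_1),\theta(x_2)$ is a unit on $U_\infty$.
\item[(2)] The space $U_{\infty,C}$ is affinoid perfectoid. For $n\gg0$, $U_\infty$ is the preimage of an affinoid of $\cM_{\Dr,n}$ that is finite \'etale over a disc.
\item[(3)] Both $\cO^{\LT}(U_\infty)$ and $\cO^{\Dr}(U_\infty)$ are dense in $\cO(U_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sections $s$ exist locally \cite[Lemma 6.1.4]{SW}. Locally on $\bbP^1_C$, the preimage under $\pi_{\HT}$ is affinoid perfectoid, comes from an affinoid at finite level, and has dense finite level functions (\cite[Theorem 4.1.1]{Sch15}, \cite[Proposition 4.4.53]{BP}). Choose a finite cover with these properties and (1). We may assume that it is defined over $E$, and we let $\fB$ consist of the rational subsets of its members. The affinoid in (2) is \'etale over a disc via $w$, so it is also finite \'etale over a disc by \cite[Proposition 6.6.1]{Ach}. Over $C$, density for the Lubin--Tate tower follows from \cite[\S6.4]{SW}, since $s(U)$ is rational in a finite union of closed discs.

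It remains to descend (3) from $C$ to $E$. The basis $\delta$ of $\Q_p(1)$ makes $\cO(U_\infty)$ an algebra over the perfectoid field $\widehat E_\infty$, and the elements of $E_\infty$ are smooth for both groups. A continuous $\widehat E_\infty$-linear projection $C\to\widehat E_\infty$ gives a continuous $\cO(U_\infty)$-linear retraction
\[
\cO(U_{\infty,C})\to\cO(U_\infty)\hox_{\widehat E_\infty}C\to\cO(U_\infty).
\]
It maps $C$ into $\widehat E_\infty$. Hence it maps finite level functions over $C$ into the closure of those over $E$.
\end{proof}

We evaluate sheaves on $\cM$ only on the sets $U_\infty$, $U\in\fB$, and unions of their translates. Maps and exact sequences are understood on these sections. In local calculations we assume that $\theta(x_1)$ is a unit; otherwise exchange the rows of $P$.

A $G$-equivariant sheaf $\cF$ on $\cM$ gives a sheaf $\cF_Z$ on $\bbP^1$, with
\begin{equation}\label{eq:FZ}
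\cF_Z(U)=\Map_G(Z,\cF(\pi_{\GM}^{-1}U))=\Map_{K_0}(Z,\cF(U_\infty))\cong\cF(U_\infty)^r.
\end{equation}
This is the direct image under $\pi_{\HT}$ of the descent of $\cF$ to $\cS$. The functor $\cF\mapsto\cF_Z$ is exact, and Hecke operators act on it through $Z$. We abbreviate
\[
H^i(\cF)=H^i(\bbP^1,\cF_Z).
\]
By Tate's acyclicity, $H^i(\cO^{\Dr})$ and $H^i(\Omega^{\Dr})$ are the colimits over $K_p$ of the coherent cohomology of the curves $S_{K^pK_p,E}$. Likewise the complex $[\cO^{\Dr}\to\Omega^{\Dr}]$ computes the colimit $H^i_{\dR}$ of their de Rham cohomology.

\subsection{Locally analytic vectors and Sen theory}

Let a compact $p$-adic Lie group $\cG$ act continuously on a commutative Banach $E$-algebra $B$. Then $B^{\la}=\varinjlim B_m$, where $(B_m,\|\cdot\|_m)$ is the Banach algebra of vectors analytic for the $m$-th term $\cG_m$ of a standard sequence of uniform subgroups. The Lie algebra acts on $B_m$ by bounded derivations. For $u\in B^{\la}$, the norms $\|u\|_m$ decrease and equal $\|u\|$ for $m\gg0$, and $u^{-1}\in B^{\la}$ if $u$ is a unit \cite[\S2]{BC}. If $B$ is an affinoid algebra, then $B=B_m$ for $m\gg0$, because an open subgroup acts trivially modulo $p$ on a ring of definition \cite[\S2.1]{RC1}.

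\begin{lemma}\label{lem:taylor}
Let $\xi\in\Lie\cG$ and $f\in B^{\la}$. There is $c>0$ with the following property. If $u\in B^{\la}$ satisfies $\xi u=1$ and $\|u\|<1/c$, then in some $B_m$ we have
\[
f=\sum_{i\ge0}f_iu^i,\qquad \xi f_i=0,\qquad\|f_i\|_m=O(c^i).
\]
In particular $f=\xi F$ with $F=\sum f_iu^{i+1}/(i+1)$. A central element of $\Lie\cG$ that kills $f$ and $u$ also kills $F$ and the $f_i$.
\end{lemma}

\begin{proof}
Choose $m$ with $f\in B_m$, and $c$ with $\|\xi^if/i!\|_m=O(c^i)$. Given $u$, increase $m$ until $\|u\|_m=\|u\|$, and put $f_i=\sum_{j\ge0}(-u)^j\xi^{i+j}f/(i!\,j!)$. The series for $\xi f_i$ telescopes to zero, and $\sum f_iu^i=\sum_k(u-u)^k\xi^kf/k!=f$.
\end{proof}

Let $\mathfrak b^0\subset\cO_{\bbP^1}\otimes\Lie\check G$ be the kernel of the action map to the tangent bundle, and $\mathfrak n^0$ its bundle of nilpotent elements. The bundle $\mathfrak b^0/\mathfrak n^0$ is spanned by the centre of $\Lie\check G$ and the derivative $\theta_\mu$ of the Hodge cocharacter.

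\begin{theorem}[Pan, Rodr\'iguez Camargo]\label{thm:sen}
For $U\in\fB$, consider the Banach representation $W=\cO(U_{\infty,C})^{\Gal_{E_\infty}}$ of $\Gamma\times\check K$.
\begin{enumerate}
\item[(1)] The higher locally analytic vectors of $W$ vanish.
\item[(2)] On $W^{\la}$, the bundle $\mathfrak n^0$ acts by zero and $\Theta$ acts as $-\theta_\mu$.
\end{enumerate}
\end{theorem}

This is \cite[Proposition 6.2.8, Corollary 6.2.13, Theorem 7.2.1]{RC2}, which extends \cite{Pan1}; see \cite{DRC} for local Shimura varieties. The toric chart required there is supplied by Lemma \ref{lem:basis}(2). Part (1) combines the vanishing for $\check K$ with the decompletion for $\Gamma$.

For a Banach representation $Y$ of $\Gal_E\times\check K$, put $\Phi(Y)=(Y^{\Gal_E})^{\la}$. Let $\cO^{\la},\bbB^{\la},\cI^{\la}$ be the sheaves of $\check G$-locally analytic sections on $\cM$. Since $\cM$ is over $E$, we have $\cO^{\la}(U_\infty)=\Phi(\cO(U_{\infty,C}))$, and similarly for $\bbB$ and $\cI$.

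\begin{lemma}\label{lem:lift}
Let $0\to A\to Y\to Y'\to0$ be an exact sequence of Banach representations of $\Gal_E\times\check K$. Suppose that $A$ is a finite successive extension of representations $\cO(U_{\infty,C})$ or $\cI(U_{\infty,C})$, with $U\in\fB$. Then $\Phi(Y)\to\Phi(Y')$ is surjective.
\end{lemma}

\begin{proof}
The generator $\delta$ of $\cI$ is Galois invariant, and $\check K$ acts on it by the analytic character $\Nrd^{\pm1}$. By d\'evissage and twisting we may therefore take $A=\cO(U_{\infty,C})$.

The continuous $\Q_p^\times$-valued function $\nu=\delta/t$ lies in $W^{\la}$ and satisfies $\Theta\nu=-\nu$. Approximate it by a locally constant function $\nu_0$ of $\nu$. Lemma \ref{lem:taylor} with $u=-\log(\nu/\nu_0)$ shows that $\Theta$ is surjective on $W^{\la}$.

Let $y'\in\Phi(Y')$. It lifts to $Y^{\Gal_{E_\infty}}$, since $H^1(\Gal_{E_\infty},A)=0$ by Tate's almost \'etale descent. By Theorem \ref{thm:sen}(1), the lift $y$ can be taken locally analytic for $\Gamma\times\check K$. Then $\Theta y\in W^{\la}$, so after changing $y$ by an element of $W^{\la}$ we have $\Theta y=0$. Now $y$ has a finite $\Gamma$-orbit, and its average is the required lift.
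\end{proof}

\subsection{The differential operators}

Let $e^+,e^-,h,\zeta$ be the basis of $\Lie\check G$ that sends $(x_1,x_2)$ to
\[
(0,x_1),\qquad(x_2,0),\qquad(x_1,-x_2),\qquad(x_1,x_2)
\]
respectively. It acts in the same way on $(y_1,y_2)$. The element $\zeta$ is central, and the Casimir operator is $\Delta=2e^+e^--h+\frac12h^2$. Let $\cO^0,\bbB^0,\cI^0$ be the kernels of $\zeta$ on $\cO^{\la},\bbB^{\la},\cI^{\la}$. On $U_\infty$, the ideal $\cI$ has the locally analytic generator $\varepsilon=\delta/x_1^2$, which is killed by $\zeta$. Thus $\cI^{\la}=\varepsilon\cO^{\la}$ and $\cI^0=\varepsilon\cO^0$ there.

\begin{lemma}\label{lem:euler}
The operator $\zeta$ is surjective on $\cO^{\la}$ and on $\bbB^{\la}$. The sequence $0\to\cI^0\to\bbB^0\to\cO^0\to0$ is exact.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:taylor} with $u=\log(\theta(x_1)/a)$, where $a\in\cO^{\Dr}(U_\infty)$ is close to $\theta(x_1)$. This shows that $\zeta$ is surjective on $\cO^{\la}$, hence on $\cI^{\la}$. The sequence $0\to\cI^{\la}\to\bbB^{\la}\to\cO^{\la}\to0$ is exact by Lemma \ref{lem:lift}. Conclude by the snake lemma.
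\end{proof}

Put $\partial_z=e^+$, and let $\partial_w\in\Lie G$ be the element with $\partial_wy_i=x_i$ and $\partial_wx_i=0$. Then $\partial_zz=\partial_ww=1$ and $\partial_zw=\partial_wz=0$. The next result says that sections of $\cO^0$ behave like analytic functions of the two variables $z,w$.

\begin{proposition}\label{prop:functions}
Let $U\in\fB$ and $R=\cO^0(U_\infty)$.
\begin{enumerate}
\item[(1)] The bundle $\mathfrak b^0$ kills $R$.
\item[(2)] Every element of $R$ is locally analytic for $K_0\times\check K$. Any $E$-derivation $\eta:R\to\cO(U_\infty)$ that is continuous for the resulting LB-topology equals $\eta(z)\partial_z+\eta(w)\partial_w$.
\item[(3)] The commuting operators $\partial_z$ and $\partial_w$ are surjective on $R$. Their kernels are $\cO^{\Dr}(U_\infty)$ and $\cO^{\LT}(U_\infty)$ respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\Theta$ and $\zeta$ kill $R$, so (1) follows from Theorem \ref{thm:sen}(2). Hence each $\xi\in\Lie\check G$ acts on $R$ as $\xi(z)\partial_z$, and the kernel of $\partial_z$ is $\cO^{\Dr}(U_\infty)$.

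Let $f\in R$. Apply Lemma \ref{lem:taylor} to $\partial_z$ and $u=z-z_0$, with $z_0\in\cO^{\Dr}(U_\infty)$ close to $z$. We obtain $f\in\partial_zR$ and an expansion $f=\sum f_iu^i$. The $f_i$ are analytic for a single subgroup $\check K_m$ and are killed by its Lie algebra. So for large $m$, they and $z_0$ lie in the affinoid algebra $A=\cO(U_\infty)^{\check K_m}$. The group $K_0$ acts continuously on $A$. Thus for $k\gg0$, the algebra $A$ maps continuously to the Banach algebra of $K_k\times\check K_k$-analytic vectors, and the norm of $u$ there is $\|u\|$. The expansion therefore converges in that algebra, which proves the first assertion of (2).

A continuous derivation that kills $w$ kills $A$, since $A$ is \'etale over the $w$-line. If it also kills $z$, it kills every term of the expansion, and hence $f$. This proves (2).

By (2), each $\xi\in\Lie G$ acts on $R$ as $\xi(w)\partial_w$. So the kernel of $\partial_w$ is the set of $G$-smooth elements of $R$. This is all of $\cO^{\LT}(U_\infty)$: a $G$-smooth function lies in a $\check K$-stable affinoid algebra, so it is $\check K$-locally analytic, and $\zeta$ kills it because the two centres act alike. Finally, Lemma \ref{lem:taylor} for $K_0\times\check K$ and $u=w-w_0$, with $w_0\in\cO^{\LT}(U_\infty)$ close to $w$, shows that $\partial_w$ is surjective.
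\end{proof}

Call a section of $\cO^0$ \emph{harmonic} if $\partial_z\partial_w$ kills it, and let $\cO^{\har}$ be the sheaf of such sections. Put $df=\partial_wf\,dw$ and $\bar df=\partial_zf\,dz$. Proposition \ref{prop:functions}(3) gives exact sequences
\begin{gather}
0\to\cO^{\LT}\to\cO^{\har}\xrightarrow{\ d\ }\Omega^{\Dr}\to0,\label{eq:d}\\
0\to\cO^{\Dr}\to\cO^{\har}\xrightarrow{\ \bar d\ }\Omega^{\LT}\to0.\label{eq:dbar}
\end{gather}
They are independent of coordinates and $G\times\check G$-equivariant. Indeed, $f$ is harmonic exactly when $\xi\xi'f=0$ for all $\xi\in\Lie G$ and $\xi'\in\Lie\check G$, and the two maps are characterized by $\langle df,\xi\rangle=\xi f$ and $\langle\bar df,\xi'\rangle=\xi'f$.

\begin{proposition}\label{prop:casimir}
The Casimir operator of $\bbB^0$ factors as
\[
\bbB^0\xrightarrow{\ \theta\ }\cO^0\xrightarrow{\ N\ }\cI^0\subset\bbB^0,
\]
where $N=2\varepsilon\,\partial_z\partial_w$ on $U_\infty$. In particular $\Delta$ kills $\cO^0$, and $N$ is surjective with kernel $\cO^{\har}$.
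\end{proposition}

\begin{proof}
Put $\tilde z=x_2/x_1\in\bbB^0(U_\infty)$. Consider the derivations
\[
\tilde h=h+2\tilde ze^+,\qquad\tilde n=e^--\tilde zh-\tilde z^2e^+
\]
of $\bbB^{\la}(U_\infty)$. They commute with $\zeta$, kill $\delta$, and satisfy $\tilde hx_i=x_i$, $\tilde nx_i=0$ and $\tilde ny_1=\delta/x_1$. Hence
\[
\tilde h\tilde z=\tilde n\tilde z=0,\qquad\tilde h\varepsilon=-2\varepsilon,\qquad\tilde n\varepsilon=e^+\varepsilon=0,\qquad\tilde n(y_1/x_1)=\varepsilon .
\]
Using $e^+\tilde z=1$ and $[h,e^+]=2e^+$, we expand
\begin{align*}
e^+\circ\tilde n&=e^+e^--h-\tilde ze^+h-2\tilde ze^+-\tilde z^2(e^+)^2,\\
\tilde h\circ\tilde h&=h^2+4\tilde ze^+h+4\tilde ze^++4\tilde z^2(e^+)^2.
\end{align*}
It follows that
\begin{equation}\label{eq:casimir}
\Delta=2e^+\circ\tilde n+\tfrac12(\tilde h+2)\circ\tilde h .
\end{equation}

Modulo $\cI$, both $\tilde h$ and $\tilde n$ are sections of $\mathfrak b^0$. So they kill $\cO^0$ and map $\bbB^0$ into $\varepsilon\cO^0$. By the Leibniz rule, $\tilde h+2$ and $\tilde n$ kill $\varepsilon\cO^0$. Thus the second term of \eqref{eq:casimir} vanishes on $\bbB^0$, and $\tilde n$ descends to a derivation $\cO^0\to\varepsilon\cO^0$.

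This derivation is continuous, because the surjection $\bbB^0(U_\infty)\to\cO^0(U_\infty)$ of LB-spaces is open. It sends $z$ to $0$ and $w$ to $\varepsilon$, so it equals $\varepsilon\partial_w$ by Proposition \ref{prop:functions}(2). Therefore $\Delta=2\varepsilon\partial_z\partial_w\circ\theta$ on $\bbB^0$.
\end{proof}

\subsection{The product formula}

For a smooth representation $\sigma$ of $G$, let $\cV_\sigma$ be the sheaf of $G$-invariants in $\pi_{\GM,*}(\cO^{\LT}\otimes\sigma)$. For $U\in\fB$ we have
\[
\cV_\sigma(U)=(\cO^{\LT}(U_\infty)\otimes\sigma)^{K_0}.
\]
So $\sigma\mapsto\cV_\sigma$ is exact and commutes with direct sums. Write $\sigma|_{K_0}=\bigoplus_j\kappa_j$ with the $\kappa_j$ finite-dimensional. By Galois descent, $\cV_\sigma|_U$ is a direct sum of vector bundles of ranks $\dim\kappa_j$. By \eqref{eq:FZ}, we have Hecke-equivariant equalities
\begin{equation}\label{eq:VA}
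\cO^{\LT}_Z=\cV_\cA,\qquad\Omega^{\LT}_Z=\cV_\cA\otimes_{\cO_{\bbP^1}}\Omega^1_{\bbP^1}.
\end{equation}

The curves $\cM_{\LT,n}$ are Stein. Hence, for $\cL=\cO$ or $\Omega^1$,
\[
H^1_c(\cM_{\LT,n},\cL)=\varinjlim_Y\cL(\cM_{\LT,n}\setminus Y)/\cL(\cM_{\LT,n}),
\]
where $Y$ runs through an exhaustion by affinoids. With the inductive limit topology this is an LB-space.

\begin{proposition}\label{prop:product}
For $\cL=\cO$ or $\Omega^1$ there is an isomorphism
\[
H^1_c(\cL)\otimes_{\cH(G)}\sigma\xrightarrow{\ \sim\ }H^1(\bbP^1,\cV_\sigma\otimes_{\cO_{\bbP^1}}\cL),
\]
functorial in $\sigma$ and compatible with the differentials.
\end{proposition}

\begin{proof}
Call the right side $F(\sigma)$. The space $\bbP^1$ is spectral of dimension one. So $H^2$ vanishes on it, and $F$ is right exact and commutes with direct sums. Every $\sigma$ has a presentation by sums of copies of $C_c^\infty(G)$, whence $F(\sigma)=F(C_c^\infty(G))\otimes_{\cH(G)}\sigma$. It remains to compute $F(C_c^\infty(G))=\varinjlim_nF(C_c(G/K_n))$.

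Let $q:\cM_{\LT,n}\to\bbP^1$ be the period map. For $U\in\fB$, the set $q^{-1}(U)$ is a disjoint union of affinoids. Take $\sigma=C_c(G/K_n)$. Evaluation at $1\in G$ identifies $\cV_\sigma\otimes\cL$ with the subsheaf $q_!\cL\subset q_*\cL$ of sections that vanish on all but finitely many of these affinoids. Since $H^1(\bbP^1,q_*\cL)\subset H^1(\cM_{\LT,n},\cL)=0$, we get
\[
F(\sigma)=H^0(\bbP^1,q_*\cL/q_!\cL)/\cL(\cM_{\LT,n}).
\]

A global section of $q_*\cL/q_!\cL$ is given, on a finite cover $(U_i)$, by sections $f_i\in\cL(q^{-1}U_i)$ whose differences lie in $q_!\cL$. These glue to a section $f$ outside a large affinoid $Y$. Conversely, given $f\in\cL(\cM_{\LT,n}\setminus Y)$, let $f_i$ be $f$ on the pieces of $q^{-1}U_i$ that miss $Y$, and zero on the finitely many others. These constructions are mutually inverse, so $F(\sigma)=H^1_c(\cM_{\LT,n},\cL)$. The identification respects change of level and the differentials. It turns right translation on $C_c^\infty(G)$ into the action of $G$ on the tower.
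\end{proof}

\begin{remark}\label{rem:cont}
For $\varphi\in\cA^{K_n}$, the image of $f\otimes\varphi$ in $H^1(\cO^{\LT})$ is represented by the image of the cocycle $(f_i-f_j)$. Under \eqref{eq:FZ}, its entries are fixed finite linear combinations of translates of restrictions of $f$. So for fixed $Y$ and $\varphi$, this cocycle depends continuously on $f$.
\end{remark}

\section{Applications to the completed cohomology}\label{sec:global}

Let $\rho$ be as in Theorem \ref{thm:main}, and write $\check\Pi=\check\Pi(\rho)$. We do not assume that $\check\Pi\ne0$.

\subsection{Structure of the Hecke eigenspaces}\label{sec:hecke}

Let $\Sigma\ni p$ be a finite set of primes outside which $K^p$ is hyperspecial. We may assume that $\rho$ is unramified outside $\Sigma$, since otherwise both conditions in Theorem \ref{thm:main}(2) fail. Put $\bbT=E[T_\ell,S_\ell:\ell\notin\Sigma]$. Using geometric Frobenius elements, define $\lambda:\bbT\to E$ by
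\[
\lambda(T_\ell)=\operatorname{tr}\rho(\mathrm{Frob}_\ell),\qquad\ell\lambda(S_\ell)=\det\rho(\mathrm{Frob}_\ell),
\]
and denote eigenspaces by $[\lambda]$. Put $\Lambda_\cO=C$ and $\Lambda_\bbB=B_{\dR}^+/t^2$. We use three standard facts.

\begin{enumerate}
\item[(a)] We have $\tilde H^1[\lambda]=\rho\otimes\check\Pi$, by the Eichler--Shimura relation and \cite{BLR}; cf.\ \cite[Proposition 6.1.12]{Em11}.
\item[(b)] The Banach representation $\check\Pi$ is admissible \cite[Theorem 2.2.11]{Em06}. Hence $\check\Pi^{\la}$ is admissible and dense in $\check\Pi$ \cite[Theorem 7.1]{ST}.
\item[(c)] Let $\cF=\cO$ or $\bbB$, and take a finite cover of $\bbP^1$ by members of $\fB$. The \v Cech complex of $\cF$ for the induced cover of $\cS_C$ is a strict complex of Banach spaces with cohomology $\tilde H^i\hox_E\Lambda_\cF$, compatibly with all actions.
\end{enumerate}
Fact (c) is the primitive comparison theorem (\cite[Theorem 4.2.1]{Sch15}, cf.\ \cite[\S4.4]{Pan1}), with a d\'evissage for $\bbB$. Strictness holds because cocycles with values in $\cO^+$, resp.\ $\bbA_{\inf}$, have bounded classes.

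There is a prime $\ell\notin\Sigma$ such that
\[
T=T_\ell^2-(\ell+1)^2S_\ell\quad\text{satisfies}\quad\lambda(T)\ne0 .
\]
Otherwise, by Chebotarev's theorem, the semisimple representation $\End(\rho)$ would have character $2+\chi+\chi^{-1}$, contrary to Schur's lemma. Fix such an $\ell$. The operator $T$ kills every function that factors through the reduced norm. The geometric components of the Shimura curves are indexed by reduced norms, so $T$ kills $\tilde H^0$ and $H^2_{\dR}=H^1(\Omega^{\Dr})$. By (c),
\begin{equation}\label{eq:H0}
T\cdot H^0(\cF)=0\quad\text{for every $G$-stable subsheaf $\cF$ of $\cO$ or $\bbB$.}
\end{equation}

A map of $\bbT$-modules whose kernel and cokernel are killed by $T$ is bijective on $\lambda$-eigenspaces. Indeed, if $v$ is an eigenvector and $u$ maps to $Tv$, then $Tu$ is an eigenvector mapping to $\lambda(T)^2v$. Put
\[
H_\lambda(\cF)=H^1(\cF)[\lambda].
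\]
By \eqref{eq:H0}, \emph{the functor $H_\lambda$ is left exact on short exact sequences whose last term is a subsheaf of $\cO$ or $\bbB$}.

\begin{proposition}\label{prop:comparison}
For $\cF=\cO$ or $\bbB$, the natural map is an isomorphism
\[
H_\lambda(\cF^{\la})\xrightarrow{\ \sim\ }(\rho\otimes_E\Lambda_\cF)^{\Gal_E}\otimes\check\Pi^{\la}.
\]
\end{proposition}

\begin{proof}
Put $H=\tilde H^1\hox_E\Lambda_\cF$. By (a), the right side is $\Phi(H)[\lambda]$. Let $(C^\bullet,\partial)$ be a complex as in (c), and let $C^1_{\rm cl}$ be its space of $1$-cocycles. The group $H^1(\cF^{\la})$ is the colimit over covers of $H^1(\Phi C^\bullet)$. So it suffices to show that $T$ kills the kernel and cokernel of $H^1(\Phi C^\bullet)\to\Phi(H)$.

Since $T$ kills $H^0(C^\bullet)$, there is a continuous equivariant map $s:\partial C^0\to C^0$ with $s(\partial c)=Tc$. If $b\in\Phi(C^1)$ is a coboundary in $C^\bullet$, then $Tb=\partial(sb)$ with $sb\in\Phi(C^0)$. This settles the kernel.

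For the cokernel, push out $0\to\partial C^0\to C^1_{\rm cl}\to H\to0$ along $s$. We get an exact sequence
\[
0\to C^0\to Y\to H\to0,\qquad Y=(C^0\oplus C^1_{\rm cl})/\{(sb,-b):b\in\partial C^0\}.
\]
The map $Y\to C^1_{\rm cl}$, $(c,b)\mapsto\partial c+Tb$, induces $T$ on $H$. By Lemma \ref{lem:lift}, any $v\in\Phi(H)$ lifts to $\Phi(Y)$. The image of this lift in $\Phi(C^1_{\rm cl})$ represents $Tv$.
\end{proof}

As $\rho_p$ is de Rham of weights $0,1$, the space $(\rho\otimes_EC)^{\Gal_E}=\mathrm{gr}^0D_{\dR}(\rho_p)$ is a line, and $\Fil^0D_{\dR}(\rho_p)=(\rho\otimes_EB^+_{\dR})^{\Gal_E}$ surjects onto it. Fix a basis of this line. Proposition \ref{prop:comparison} gives a surjection
\begin{equation}\label{eq:dR}
H_\lambda(\bbB^{\la})\twoheadrightarrow H_\lambda(\cO^{\la})=\check\Pi^{\la},
\end{equation}
whose source is a finite sum of copies of $\check\Pi^{\la}$.

\begin{proposition}\label{prop:harmonic}
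The inclusion $\cO^{\har}\subset\cO^{\la}$ induces $H_\lambda(\cO^{\har})\cong\check\Pi^{\la}$.
\end{proposition}

\begin{proof}
The character $\chi\det\rho$ of $\Gal_\Q$ has Hodge--Tate weight zero, hence finite order. So $\lambda(S_\ell)$ is a root of unity. The scalar $\ell\in D^\times$ acts trivially on the tower of Shimura curves, so for sufficiently divisible $k$ the operator $S_\ell^k$ acts as $\ell^{-k}\in\check G$. Thus an open subgroup of the centre of $\check G$ acts trivially on $\check\Pi$, and $\zeta$ kills both sides of \eqref{eq:dR}.

By Lemma \ref{lem:euler} and left exactness, we deduce $H_\lambda(\cF^0)=H_\lambda(\cF^{\la})$ for $\cF=\cO,\bbB$. The operator $\Delta$ kills $\cO^0$. So it kills $\check\Pi^{\la}$, and therefore also $H_\lambda(\bbB^0)$. By Proposition \ref{prop:casimir}, this says that the composite
\[
H_\lambda(\bbB^0)\to H_\lambda(\cO^0)\xrightarrow{\ N\ }H_\lambda(\cI^0)\to H_\lambda(\bbB^0)
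\]
is zero. The first arrow is surjective by \eqref{eq:dR}, and the last is injective by left exactness. So the middle arrow is zero. Now apply $H_\lambda$ to $0\to\cO^{\har}\to\cO^0\xrightarrow{N}\cI^0\to0$.
\end{proof}

\subsection{The representations $\tilde\tau$ and $\tau_c$}

We recall some classical facts. The $\bbT$-modules $\cA$ and $H^1_{\dR}$ are semisimple. A form on $\bar D^\times$ giving rise to $\rho$ must have trivial weight, in view of the Hodge--Tate weights. So $\rho$ is attached to a form of tame level $K^p$ exactly when $\cA[\lambda]\neq0$. In that case the Jacquet--Langlands correspondence, multiplicity one, local-global compatibility at $p$ \cite{Saito} and the de Rham comparison theorem give
\begin{equation}\label{eq:classical}
\cA[\lambda]=\pi_p\otimes M,\qquad H^1_{\dR}[\lambda]=\tau_p\otimes D_{\dR}(\rho_p)\otimes M .
\end{equation}
Here $\pi_p$ is irreducible of infinite dimension, and $M$ is a finite-dimensional absolutely simple module over the full Hecke algebra $\cH^p$ of level $K^p$. The subspace $H^0(\Omega^{\Dr})[\lambda]$ of $H^1_{\dR}[\lambda]$ corresponds to $\Fil^1D_{\dR}(\rho_p)$.

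By \eqref{eq:VA} and Proposition \ref{prop:product}, there are $\check G\times\cH^p$-equivariant isomorphisms
\begin{equation}\label{eq:product}
H^1(\cO^{\LT})=H^1_c(\cO)\otimes_{\cH(G)}\cA,\qquad
H^1(\Omega^{\LT})=H^1_c(\Omega^1)\otimes_{\cH(G)}\cA .
\end{equation}
In particular these $\bbT$-modules are semisimple.

\begin{proposition}\label{prop:tau}
Suppose that $\cA[\lambda]\ne0$.
\begin{enumerate}
\item[(1)] The space $\tau_c$ has infinite dimension.
\item[(2)] The differential of the Lubin--Tate tower induces the exact sequence \eqref{eq:tau}.
\item[(3)] The cokernel of the connecting map $H^0(\Omega^{\Dr})[\lambda]\to H_\lambda(\cO^{\LT})$ of \eqref{eq:d} is $\tau(\rho_p)\otimes M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Contraction with $z\partial_z$ embeds $\Omega^1_{\bbP^1}$ in $\cO_{\bbP^1}$ as the ideal of $\{0,\infty\}$. Tensoring with the flat sheaf $\cV_\sigma$ gives, functorially in $\sigma$, an exact sequence
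\begin{equation}\label{eq:twist}
0\to\cV_\sigma\otimes\Omega^1\to\cV_\sigma\to\cV_\sigma|_0\oplus\cV_\sigma|_\infty\to0 .
\end{equation}
Take $\sigma=\cA[\lambda]$. On $H^0(\bbP^1,\cV_\sigma)$, the operator $T$ acts by $\lambda(T)\neq0$, and also by zero according to \eqref{eq:H0}. So this group vanishes, and the two fibres embed in $H^1(\bbP^1,\cV_\sigma\otimes\Omega^1)=\tau_c\otimes M$. Each fibre has dimension $\dim\sigma=\infty$.

(2) From \eqref{eq:dbar} we get an exact sequence of complexes
\[
0\to[\cO^{\Dr}\xrightarrow{d}\Omega^{\Dr}]\to[\cO^{\har}\xrightarrow{d}\Omega^{\Dr}]\xrightarrow{\ \bar d\ }\Omega^{\LT}[0]\to0 .
\]
By \eqref{eq:d}, the middle complex is a resolution of $\cO^{\LT}$. On $\cO^{\LT}$, the map $\bar d$ is the differential of the Lubin--Tate tower. We obtain an exact sequence
\[
H^0(\Omega^{\LT})\to H^1_{\dR}\to H^1(\cO^{\LT})\to H^1(\Omega^{\LT})\to H^2_{\dR}.
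\]
The first term embeds in $H^0(\cO^{\LT})$, by \eqref{eq:twist} for $\sigma=\cA$. Hence $T$ kills both outer terms. The three inner terms are semisimple, so their $\lambda$-eigenspaces form a short exact sequence. Apply $\Hom_{\cH^p}(M,-)$ and use \eqref{eq:classical} and \eqref{eq:product}. The result is \eqref{eq:tau}.

(3) Up to sign, the connecting map is induced by the inclusion of $\Omega^{\Dr}[-1]$ in the middle complex. This inclusion factors through the first complex. So the image of the connecting map is the image of the Hodge filtration of $H^1_{\dR}[\lambda]$, namely $\tau_p\otimes\Fil^1D_{\dR}(\rho_p)\otimes M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The sequence \eqref{eq:d} gives an exact sequence
\[
H^0(\Omega^{\Dr})\to H^1(\cO^{\LT})\to H^1(\cO^{\har})\to H^1(\Omega^{\Dr}).
\]
The first two terms are semisimple over $\bbT$, and $T$ kills the last. By Proposition \ref{prop:harmonic} and \eqref{eq:product}, taking eigenspaces gives a $\check G$-equivariant exact sequence
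\[
H^0(\Omega^{\Dr})[\lambda]\to H^1_c(\cO)\otimes_{\cH(G)}\cA[\lambda]\to\check\Pi^{\la}\to0 .
\]
If $\cA[\lambda]=0$, then $\check\Pi^{\la}=0$, and $\check\Pi=0$ by density. If $\cA[\lambda]\ne0$, Proposition \ref{prop:tau} gives
\begin{equation}\label{eq:final}
\tau(\rho_p)\otimes M\xrightarrow{\ \sim\ }\check\Pi^{\la}.
\end{equation}
In this case $\tau(\rho_p)$ surjects onto $\tau_c$, so it has infinite dimension and $\check\Pi\ne0$. This proves (2), and gives the first isomorphism of (1) with $m=\dim M$.

We check that \eqref{eq:final} is topological. The space $\tau(\rho_p)$ has the quotient topology from the LB-space $X=H^1_c(\cO)\otimes\pi_p$. By Remark \ref{rem:cont} and (c), the map $X\otimes M\to\check\Pi$ is continuous. So the surjection $X\otimes M\to\check\Pi^{\la}$ has closed graph, and is therefore continuous and open. Thus \eqref{eq:final} is a homeomorphism. As a direct summand of $\check\Pi^{\la}$, the representation $\tau(\rho_p)$ is admissible locally analytic by (b).

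Finally we pass to $C$. Since $\GL_2(\Q)$ is dense in $G$, there is an exact sequence of LB-spaces
\[
\tau_p\oplus\bigoplus_{g\in\GL_2(\Q)}X\to X\to\tau(\rho_p)\to0 .
\]
Its first map is given by a linear lift of $\tau_p\otimes\Fil^1D_{\dR}(\rho_p)\subset\tilde\tau$ and by the operators $g-1$. The functor $\hox_EC$ is exact on LB-spaces. Indeed, a Banach basis of $C$ identifies $V\hox_EC$ with the sequences tending to zero in some Banach step of $V$, and such sequences lift along continuous surjections. This functor also carries $H^1_c(\cM_{\LT,n},\cO)$ to $H^1_c(\cM_{\LT,n,C},\cO)$. It therefore turns the presentation above into that of $\tau(\rho_p)_C$. Hence $\tau(\rho_p)\hox_EC=\tau(\rho_p)_C$, and the base change of \eqref{eq:final} is the second isomorphism of (1). \qed

\end{document}
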